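\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Ex}[1]{\bE\left[#1\right]}
\newcommand{\grad}{\nabla}
\newcommand{\mono}{\mathsf{mono}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lip}{\mathsf{Lip}}

\title{Sharp Directed Poincar\'e Inequalities via Localization on Increasing Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
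Directed Poincar\'e inequalities bound the distance from a function to monotonicity by the negative
part of its gradient. For Lipschitz $f : [0,1]^n \to \bR$, Ferreira Pinto Jr.\ (2023) proved
$d^\mono_1(f) \lesssim \Ex{\|\grad^- f\|_1}$ and conjectured that the $\ell^1$-norm can be replaced
by the $\ell^2$-norm. We prove the conjecture with the optimal constant:
$d^\mono_1(f) \le \frac12 \Ex{\|\grad^- f\|_2}$. We also prove the $L^p$ version for every
$1 \le p < \infty$, with a constant of the optimal order $\sqrt p$. The case $p=2$ was known.

These results come from a general principle: classical inequalities on the real line imply directed
inequalities for log-concave measures on $\bR^n$, with the same constants. The main tool is a
decomposition of the measure along increasing lines that commutes with the isotonic regression of
$f$. As an application, we give an $L^1$ monotonicity tester for $L$-Lipschitz functions that makes
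$O\big(\frac{\sqrt n L}{\epsilon}\log\frac L\epsilon\big)$ directional derivative queries.
\end{abstract}

\section{Introduction}

A function $f$ on a subset of $\bR^n$ is \emph{monotone} if $x \preceq y$ implies $f(x) \le f(y)$,
where $\preceq$ is the coordinatewise order. A monotonicity tester sees $f$ at only a few places, so
its analysis needs a guarantee that functions far from monotone have many local violations.
\emph{Directed isoperimetric inequalities} give such guarantees.

Write $d^\mono_p(f)$ for the $L^p$ distance from $f$ to the monotone functions, and
$\grad^- f := \min\{\grad f, 0\}$ for the directed gradient. The symbol $\lesssim$ hides a universal
constant. For $f : \{0,1\}^n \to \{0,1\}$, the analysis of the edge tester in \cite{GGLRS00} amounts
to the inequality
\begin{equation}\label{eq:l1}
    d^\mono_1(f) \lesssim \Ex{\|\grad^- f\|_1} \,.
\end{equation}
After \cite{CS16} identified the link with isoperimetry, Khot, Minzer and Safra \cite{KMS18} proved
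the directed form of Talagrand's inequality \cite{Tal93},
\begin{equation}\label{eq:l2}
    d^\mono_1(f) \lesssim \Ex{\|\grad^- f\|_2} \,,
\end{equation}
with a logarithmic loss that was removed in \cite{PRW22}. The right-hand side of \eqref{eq:l2} can be
$\sqrt n$ times smaller than that of \eqref{eq:l1}.

Ferreira Pinto Jr.\ \cite{Fer23} brought these questions to Lipschitz functions
$f : [0,1]^n \to \bR$. The main theorem of that paper is \eqref{eq:l1} in this setting. The paper
conjectures \eqref{eq:l2}, whose undirected version is a theorem of Bobkov and Houdr\'e \cite{BH97}.
The sequel \cite{Fer24} used a directed heat equation to prove
\begin{equation}\label{eq:L2}
    d^\mono_2(f)^2 \lesssim \Ex{\|\grad^- f\|_2^2} \,.
\end{equation}
This does not settle the conjecture. When $f$ approaches the indicator of a set, the right-hand side
of \eqref{eq:l2} measures a directed surface area, while that of \eqref{eq:L2} typically diverges.
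To our knowledge, \eqref{eq:l1} and \eqref{eq:L2} are the strongest directed Poincar\'e inequalities
previously known on $[0,1]^n$.

In this work we prove \eqref{eq:l2} on $[0,1]^n$ and find its best constant. The same argument covers
all $L^p$ norms, as well as measures that are not products. We first fix the setting and then state
the results.

\subsection{Log-concave measures and isotonic regression}

Let $\kappa \ge 0$. A probability measure $\mu$ on $\bR^n$ is \emph{$\kappa$-log-concave} if it is
concentrated on an open convex set $\Omega$, its \emph{domain}, and has a density $e^{-V}$ there such
that $V(x) - \frac\kappa2\|x\|_2^2$ is convex. The standard Gaussian measure has $\kappa = 1$, and
the uniform measure on a convex body has $\kappa = 0$. On the cube we always use the uniform measure.

The \emph{isotonic regression} $\Pi f$ of $f \in L^2(\mu)$ is the monotone function on $\Omega$ that
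is closest to $f$ in $L^2(\mu)$. It will be our monotone approximation of $f$ in every norm, and so
plays the role that the monotone rearrangement plays in \cite{Fer23}.

\subsection{Results and main ideas}

\subsubsection{Directed Poincar\'e inequalities on the unit cube}

\begin{theorem}\label{thm:main}
Let $f : [0,1]^n \to \bR$ be Lipschitz. Then
\[
    d^\mono_1(f) \le \Ex{|f - \Pi f|} \le \frac12\, \Ex{\|\grad^- f\|_2} \,,
\]
and the constant $\frac12$ in the bound on $d^\mono_1(f)$ is optimal for every $n$. Moreover, for
every $1 \le p < \infty$,
\[
    d^\mono_p(f) \le \|f - \Pi f\|_{L^p} \le \sqrt p \;\Ex{\|\grad^- f\|_2^p}^{1/p} \,.
\]
Among bounds on $d_p^\mono(f)$ with constants independent of $n$, the order $\sqrt p$ is optimal, and
$\ell^2$ cannot be replaced by $\ell^q$ for any $q > 2$.
\end{theorem}

In the terminology of \cite{Fer23}, a dimension-free directed $(L^p,\ell^q)$-Poincar\'e inequality
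therefore holds on $[0,1]^n$ if and only if $q \le 2$. See Table~\ref{table:inequalities}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c}
\textbf{Directed inequality} & \textbf{Prior works} & \textbf{This work} \\ \hline\hline
$(L^1,\ell^1)$ & $C = 2$ \cite{Fer23} & $C = 1/2$, optimal \\ \hline
$(L^1,\ell^2)$ & conjectured in \cite{Fer23} & $C = 1/2$, optimal \\ \hline
$(L^p,\ell^2)$, $1<p<\infty$ & $C = O(1)$ for $p = 2$ \cite{Fer24} & $C = \Theta(\sqrt p)$ \\ \hline
$(L^p,\ell^q)$, $q > 2$ & & no such $C$
\end{tabular}
\caption{Dimension-free constants $C$ in $d_p^\mono(f) \le C\,\bE[\|\grad^- f\|_q^p]^{1/p}$ for
Lipschitz $f : [0,1]^n \to \bR$.}
\label{table:inequalities}
\end{table}

\subsubsection{From classical to directed inequalities}

Theorem~\ref{thm:main} follows from a general transference result. Throughout the paper,
$\Psi : \bR \to [0,\infty)$ is convex with $\Psi(0) = 0$, and $\Lambda : [0,\infty) \to [0,\infty]$
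is non-decreasing.

\begin{definition}
Let $\kappa \ge 0$ and $D \in (0,\infty]$. The pair $(\Psi,\Lambda)$ is \emph{$(\kappa,D)$-valid} if
\[
    \int \Psi\Big(h - \int h \dd\nu\Big) \dd\nu \le \int \Lambda(|h'|) \dd\nu
\]
for every Lipschitz $h : \bR \to \bR$ and every $\kappa$-log-concave measure $\nu$ on $\bR$ whose
domain has length at most $D$.
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $(\Psi,\Lambda)$ be $(\kappa,D)$-valid. Let $\mu$ be a $\kappa$-log-concave measure on $\bR^n$
whose domain $\Omega$ has diameter at most $D$. Then every Lipschitz $f : \Omega \to \bR$ satisfies
\[
    \int \Psi(f - \Pi f) \dd\mu \le \int \Lambda\big(\|\grad^- f\|_2\big) \dd\mu \,.
\]
\end{theorem}

In particular, we obtain directed versions of the Maurey--Pisier, Gaussian Poincar\'e and
Payne--Weinberger inequalities. Here and below, $Z$ is an independent standard normal variable.

\begin{corollary}\label{cor:examples}
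Let $f$ be Lipschitz, and take expectations and distances with respect to $\mu$.
\begin{enumerate}
\item If $\mu$ is $1$-log-concave, then
$\Ex{\Psi(f - \Pi f)} \le \Ex{\Psi\big(\frac\pi2 Z\, \|\grad^- f\|_2\big)}$ for every $\Psi$, and
\[
    d^\mono_1(f) \le \sqrt{\pi/2}\; \Ex{\|\grad^- f\|_2} \,, \qquad
    d^\mono_2(f)^2 \le \Ex{\|\grad^- f\|_2^2} \,.
\]
\item If $\mu$ is $0$-log-concave and its domain has diameter at most $D < \infty$, then
\[
    d^\mono_2(f)^2 \le (D/\pi)^2\, \Ex{\|\grad^- f\|_2^2} \,.
\]
\end{enumerate}
The constants in the three displayed inequalities are optimal.
\end{corollary}

\subsubsection{Directed localization}

The proofs in \cite{Fer23,Fer24} make $f$ monotone one coordinate at a time. We reduce to dimension
one in a single step, using lines whose directions depend on $f$.

\begin{definition}
A \emph{$\kappa$-needle} is either a point mass on $\bR^n$, or the law of $x + Xe$, where
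$x \in \bR^n$, $e$ is a Euclidean unit vector, and $X$ is a real random variable with a
$\kappa$-log-concave law. It is \emph{increasing} if it is a point mass or if we can take
$e \succeq 0$. A random needle $\nu$ has \emph{mean} $\mu$ if $\Ex{\nu(B)} = \mu(B)$ for all Borel
sets $B$.
\end{definition}

\begin{definition}
A bounded Borel function $\phi$ is a \emph{certificate} for a probability measure $\mu$ on $\bR^n$ if
$\int \phi g \dd\mu \le 0$ for every bounded monotone Borel function $g : \bR^n \to \bR$.
\end{definition}

\begin{theorem}[Directed localization]\label{thm:localization}
Let $\mu$ be a $\kappa$-log-concave measure on $\bR^n$ and let $\phi$ be a certificate for $\mu$.
Then there is a random increasing $\kappa$-needle $\nu$ with mean $\mu$ such that, almost surely,
$\phi$ is a certificate for $\nu$.
\end{theorem}

We apply this with $\phi = f - \Pi f$. The conclusion then says that, on almost every needle, the
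restriction of $\Pi f$ is the isotonic regression of the restriction of $f$. So nothing is lost on
the left-hand side of our inequalities. On the right-hand side, $f$ decreases along an increasing
needle at rate at most $\|\grad^- f\|_2$.

To find the needles we follow Klartag's approach to localization \cite{Kla17}, in which they are the
rays of an optimal transport from $\phi^+\mu$ to $\phi^-\mu$. That approach preserves the single
constraint $\int \phi \dd\mu = 0$, whereas we must preserve one constraint for each monotone
function. We therefore use an asymmetric norm in which moving down costs $M$ times as much as moving
up. Because $\phi$ is a certificate, the optimal cost stays bounded as $M$ grows. The total downward
motion is thus $O(1/M)$, and it disappears in the limit.

\subsubsection{Testing monotonicity on the unit cube}

We use the $L^1$ testing model of \cite{BRY14,Fer23}. A one-sided tester must always accept monotone
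functions, and must reject with probability at least $2/3$ when $d^\mono_1(f) > \epsilon$. A
directional derivative query $(x,v)$ returns $v \cdot \grad f(x)$ if $f$ is differentiable at $x$.
Let $\Lip_2(f)$ denote the Euclidean Lipschitz constant of $f$.

\begin{theorem}\label{thm:tester}
For $0 < \epsilon \le L/2$, there is a nonadaptive one-sided $L^1$ monotonicity tester for functions
$f : [0,1]^n \to \bR$ with $\Lip_2(f) \le L$ that makes
$O\big(\frac{\sqrt n L}{\epsilon} \log\frac L\epsilon\big)$ directional derivative queries.
\end{theorem}

A tester with $O(\sqrt n)$ queries was asked for in \cite{Fer23}. The previous bound,
$\widetilde O(\sqrt n L^2/\epsilon^2)$, came from the $L^2$ tester of \cite{Fer24}. For $L^1$ testing,
Theorem~\ref{thm:tester} removes the logarithmic dependence on $n$ and makes the dependence on
$L/\epsilon$ nearly linear.

\subsection{Discussion and open questions}

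Our method needs a convex domain and does not treat discrete ones. For real-valued functions on
$\{0,1\}^n$, inequality \eqref{eq:l2} is known up to a factor $O(\sqrt{\log n})$ \cite{CCRSW25}, and
we do not know whether that factor can be removed. On $[0,1]^n$ with $p > 1$, we determine the best
constant only up to a universal factor.

\paragraph*{Organization.} Section~\ref{sec:prelim} collects notation and the classical results we
use. Section~\ref{sec:inequalities} proves the localization theorem and the inequalities, and
Section~\ref{sec:tester} analyzes the tester. Section~\ref{sec:prior} describes the earlier work on
which the proofs draw.

\section{Preliminaries}\label{sec:prelim}

We abbreviate $\|v\|_2$ to $|v|$. We set $c^+ := \max\{c,0\}$ and $c^- := \max\{-c,0\}$, and apply
these operations to vectors coordinatewise. Thus $\|\grad^- f\|_2 = |(\grad f)^-|$. We write $\nu(w)$
for $\int w \dd\nu$. To \emph{clip} $g$ to $[a,b]$ is to replace it by $\min\{\max\{g,a\},b\}$, which
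preserves monotonicity. Log-concave measures have finite moments of all orders, so Lipschitz functions
lie in $L^p$ for every $p < \infty$.

\subsection{Isotonic regression and certificates}

Let $\mu$ be $\kappa$-log-concave with domain $\Omega$. The monotone functions form a convex cone in
$L^2(\mu)$. This cone is closed: the pointwise $\limsup$ of monotone functions is monotone, and if it
is finite almost everywhere on the open set $\Omega$, then it is finite on all of $\Omega$. Hence the
projection $\Pi$ is well defined and non-expansive.

If $f$ is bounded then so is $g = \Pi f$, because clipping $g$ to $[\inf f, \sup f]$ does not increase
its distance to $f$. We may take $g$ to be bounded, monotone and Borel on all of $\bR^n$. Indeed,
first extend it by $x \mapsto \sup\{g(y) : y \in \Omega,\ y \preceq x\}$, with
$\sup\emptyset := \inf f$. Then replace $g(x)$ by $\lim_{s \downarrow 0} g(x + s(1,\dots,1))$, which
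is upper semicontinuous and differs from $g$ at countably many points of each line in direction
$(1,\dots,1)$. The usual optimality conditions for projection onto a closed convex cone give:

\begin{fact}\label{fact:projection}
If $f$ is bounded and Borel, then $\phi := f - \Pi f$ is a certificate for $\mu$, and
$\mu(\phi \cdot \Pi f) = 0$.
\end{fact}

Every certificate $\phi$ has mean zero, as we see by taking $g = \pm1$. By clipping and dominated
convergence, $\mu(\phi g) \le 0$ also holds for unbounded monotone Borel $g \in L^1(\mu)$.

\subsection{Limits of random needles}

We equip the probability measures on $\bR^n$ with the weak topology and its Borel $\sigma$-algebra.

\begin{lemma}\label{lemma:compact}
Let $\nu_1,\nu_2,\dots$ be random $\kappa$-needles, each with mean $\mu$. Then there are a random
$\kappa$-needle $\nu$ with mean $\mu$ and a subsequence along which
$\Ex{\nu_k(w)^+} \to \Ex{\nu(w)^+}$ for every bounded Borel function $w$.
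\end{lemma}

\begin{proof}
Given $\eta > 0$, choose compact sets $K_j$ with $\mu(K_j^c) \le \eta 4^{-j}$ for $j \ge 1$. By
Markov's inequality, each $\nu_k$ lies in the weakly compact set
$\{\nu : \nu(K_j^c) \le 2^{-j} \text{ for all } j\}$ with probability at least $1 - \eta$. By
Prokhorov's theorem, a subsequence converges in law to a random probability measure $\nu$. Testing
against bounded continuous functions shows that $\nu$ has mean $\mu$, and gives the claimed
convergence for continuous $w$. For any random measure with mean $\mu$, the map
$w \mapsto \Ex{\nu(w)^+}$ is $1$-Lipschitz on $L^1(\mu)$. The convergence therefore extends to Borel
$w$ by density.

It remains to check that the set of $\kappa$-needles is weakly closed. Write a convergent sequence of
needles as the laws of $x_k + X_k e_k$ with $x_k \perp e_k$, allowing $X_k$ to be constant. By
tightness we may assume that $x_k$ and $e_k$ converge and that $X_k$ converges in law. By Borell's
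theorem \cite{Bor75}, a law $\lambda$ on $\bR$ is a point mass or $\kappa$-log-concave if and only if
$m := e^{\kappa t^2/2}\lambda$ satisfies $m((1-s)A + sB) \ge m(A)^{1-s}m(B)^s$ for all compact $A,B$
and $s \in (0,1)$. This inequality passes to the limit, as one sees by applying it to small closed
neighbourhoods of $A$ and $B$.
\end{proof}

\subsection{Classical results}

Besides Rademacher's theorem, the Lebesgue density theorem and the area formula, we use the following.

\begin{fact}[{Kantorovich duality \cite[Theorem 5.10]{Vil09}}]\label{fact:duality}
Let $N : \bR^n \to [0,\infty)$ be convex and positively homogeneous. Let $\alpha_0,\alpha_1$ be
measures on $\bR^n$ with equal finite mass and finite first moments. Then there are a coupling
$\Gamma$ of $\alpha_0$ and $\alpha_1$ and a function $u : \bR^n \to \bR$ such that
$u(y) - u(x) \le N(y-x)$ for all $x,y$, with equality for $\Gamma$-almost every $(x,y)$.
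\end{fact}

(The two dual potentials coincide here because the cost satisfies the triangle inequality and vanishes
on the diagonal.)

\begin{fact}[{Whitney extension \cite[Chapter VI, Theorem 4]{Ste70}}]\label{fact:whitney}
Let $K \subset \bR^n$ be compact, let $\xi : K \to \bR^n$ be Lipschitz, and let $u : K \to \bR$ satisfy
$|u(y) - u(x) - \xi(x)\cdot(y-x)| \le C|y-x|^2$ on $K$. Then there is $U \in C^1(\bR^n)$ with Lipschitz
gradient such that $U = u$ and $\grad U = \xi$ on $K$.
\end{fact}

\begin{fact}[Inequalities on the line]\label{fact:line}
Let $h : \bR \to \bR$ be Lipschitz and let $G,Z$ be independent standard normal variables.
\begin{enumerate}
\item $\Ex{\Psi(h(G) - \bE h(G))} \le \Ex{\Psi(\frac\pi2 Z h'(G))}$ \textup{(Maurey--Pisier
\cite{Pis86})}, and $\mathrm{Var}[h(G)] \le \Ex{h'(G)^2}$ \textup{(Gaussian Poincar\'e inequality)}.
\item Every $1$-log-concave measure on $\bR$ is the law of $S(G)$ for an increasing $1$-Lipschitz map
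$S$ \textup{\cite{Caf00}}.
\item If $\nu$ is $0$-log-concave on an interval of length at most $D$, then
$\mathrm{Var}_\nu[h] \le (D/\pi)^2 \int (h')^2 \dd\nu$ \textup{\cite{PW60,FNT12}}.
\end{enumerate}
\end{fact}

\section{Directed Poincar\'e inequalities for log-concave measures}\label{sec:inequalities}

We first prove Theorem~\ref{thm:transfer} on the line. We then prove
Theorem~\ref{thm:localization} and use it to pass to higher dimensions.

\subsection{One-dimensional case}

In this subsection, $\nu$ is a $\kappa$-log-concave measure on $\bR$. The first lemma is the familiar
block structure of isotonic regression \cite{BBBB72}.

\begin{lemma}\label{lemma:blocks}
Let $\phi$ be bounded and Borel with $\nu(\phi) = 0$, and let $J(t) := \int_{-\infty}^t \phi \dd\nu$.
Then $\phi$ is a certificate for $\nu$ if and only if $J \ge 0$. In that case, call the components of
the open set $\{J > 0\}$ the \emph{blocks} of $\phi$. They have the following properties.
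\begin{enumerate}
\item Outside the blocks, $\phi = 0$ $\nu$-almost everywhere.
\item For each block $B$, $\phi$ is a certificate for the conditional measure $\nu_B$.
\item A bounded non-decreasing $g$ with $\nu(\phi g) = 0$ is constant on each block.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be bounded and non-decreasing, and put $t_s := \inf\{t : g(t) > s\} \in [-\infty,\infty]$.
Since $\nu(\phi) = 0$, Fubini's theorem gives
\begin{equation}\label{eq:layers}
    \nu(\phi g) = \int_{\inf g}^{\sup g} \int_{\{g > s\}} \phi \dd\nu \dd s
    = -\int_{\inf g}^{\sup g} J(t_s) \dd s \,.
\end{equation}
So $J \ge 0$ implies that $\phi$ is a certificate, and indicators of half-lines give the converse.

The function $J$ is absolutely continuous, so $J' = 0$ almost everywhere on $\{J = 0\}$. This proves
item 1. Item 2 follows from the criterion just proved, since $J$ vanishes at both ends of $B$. For
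item 3, suppose that $g(a) < g(b)$ for points $a < b$ of one block. Then $t_s \in [a,b]$ for all
$s \in (g(a),g(b))$, so \eqref{eq:layers} is strictly negative.
\end{proof}

On each block of $f - \Pi f$, the function $\Pi f$ equals the mean of $f$. However, $f$ need not be
decreasing there, so the classical inequality would also charge us for $(f')^+$. We avoid this by
taking a second isotonic regression, this time of a subgradient of $\Psi$.

\begin{proposition}\label{prop:1d}
Let $(\Psi,\Lambda)$ be $(\kappa,D)$-valid, and suppose the domain of $\nu$ has length at most $D$.
Let $f$ be bounded and Lipschitz, and let $g$ be bounded and non-decreasing. If $f - g$ is a
certificate for $\nu$ and $\nu((f-g)g) = 0$, then
\[
    \int \Psi(f-g) \dd\nu \le \int \Lambda\big((f')^-\big) \dd\nu \,.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:blocks}, $\Psi(f-g)$ vanishes almost everywhere outside the blocks of $f-g$, and
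$g$ is constant on each block. It suffices to prove the inequality for each $\nu_B$. After subtracting
a constant from $f$, we may therefore assume that $g = 0$ and that $f$ is a certificate for $\nu$.

Let $\Psi'_+$ be the right derivative of $\Psi$, and define the bounded functions
\[
    \sigma := \Psi'_+(f) \,, \qquad \tau := \Pi\sigma \,, \qquad \psi := \sigma - \tau \,,
\]
where the regression is with respect to $\nu$. By Fact~\ref{fact:projection}, $\psi$ is a certificate
and $\nu(\psi\tau) = 0$. Let $h(t) := -\int_0^t (f')^-$. Then $h$ is Lipschitz and $f - h$ is
non-decreasing. Since $f$ and $\psi$ are certificates, we have $\nu(f\tau) \le 0$ and
$\nu(\psi(f-h)) \le 0$. Hence
\[
    \nu(\sigma f) \le \nu(\psi f) \le \nu(\psi h) \,.
\]
Define $\tilde h := h - \nu_B(h)$ on each block $B$ of $\psi$, and $\tilde h := 0$ elsewhere. By
Lemma~\ref{lemma:blocks}, $\psi$ has mean zero on each block and vanishes outside the blocks, so
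$\nu(\psi h) = \nu(\psi\tilde h)$. By the same lemma, $\tau$ is constant on each block, so
$\nu(\tau\tilde h) = 0$. We conclude that $\nu(\sigma f) \le \nu(\sigma\tilde h)$.

Convexity gives $\Psi(\tilde h) \ge \Psi(f) + \sigma\cdot(\tilde h - f)$ pointwise. Integrating, and
then using validity on each block of $\psi$, we obtain
\[
    \int \Psi(f) \dd\nu \le \int \Psi(\tilde h) \dd\nu
    = \sum_B \nu(B) \int \Psi\big(h - \nu_B(h)\big) \dd\nu_B
    \le \int \Lambda(|h'|) \dd\nu \,.
\]
Since $|h'| = (f')^-$ almost everywhere, this is the claim.
\end{proof}

\subsection{Multidimensional case}

\subsubsection{Transport rays of an asymmetric norm}

Fix $M \ge 1$ and define
\[
    N(v) := \big(|v^+|^2 + M^2|v^-|^2\big)^{1/2} \,, \qquad Q := N^2/2 \,.
\]
The function $Q$ is strictly convex, and its gradient $\grad Q(v) = v^+ - M^2v^-$ is $M^2$-Lipschitz.
Thus $N$ is positively homogeneous with a strictly convex unit ball. In particular
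$N(v+w) \le N(v) + N(w)$, and equality for nonzero $v,w$ forces $w$ to be a positive multiple of $v$.

Call $u : \bR^n \to \bR$ a \emph{potential} if $u(y) - u(x) \le N(y-x)$ for all $x,y$. An ordered pair
$(x,y)$ is \emph{tight} if $x \ne y$ and equality holds. The next lemma is a version of the needle
decompositions of \cite{Kla17,Oht18}. Our norm is neither symmetric nor smooth, so we include a proof,
which follows the method of \cite{CFM02,Kla17}.

\begin{lemma}\label{lemma:rays}
Let $u$ be a potential, let $\mu$ be $\kappa$-log-concave, and let $X \sim \mu$. There are a Borel map
$\beta : \bR^n \to \bR^n$ and a Lebesgue null set $E_0$ such that
\begin{enumerate}
\item the conditional law of $X$ given $\beta(X)$ is almost surely a $\kappa$-needle; and
\item $\beta(x) = \beta(y)$ for every tight pair $(x,y)$ with $x,y \notin E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: rays.} The triangle inequality and its equality case have two consequences. If $(x,y)$
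is tight, then so is every pair of distinct points of the segment from $x$ to $y$, taken in the same
order. If $(x,z)$ and $(z,y)$ are tight, then $z$ lies on that segment and $(x,y)$ is tight.

Let $T$ be the set of points $z$ such that $(x,z)$ and $(z,y)$ are tight for some $x,y$. All tight pairs
containing a given $z \in T$ have the same direction $\theta(z)$, which we normalize by
$N(\theta(z)) = 1$. Let $I_z \ni 0$ be the interior of the interval
$\{t : u(z + t\theta(z)) = u(z) + t\}$, and call $z + I_z\theta(z)$ the \emph{ray} of $z$. Every point
of this ray belongs to $T$ and has the same direction and the same ray. So the rays partition $T$. If
both points of a tight pair are in $T$, then they lie on the same ray.

\medskip\noindent\textbf{Step 2: regularity of the directions.} For an integer $k \ge 1$, let
\[
    T_k := \big\{z \in T : |z| \le k \text{ and } u(z \pm \theta(z)/k) = u(z) \pm 1/k \big\} \,.
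\]
These sets increase to $T$. They are compact, because $u$ is continuous and $\{N = 1\}$ is compact. Put
$\xi(z) := \grad Q(\theta(z))$. Fix $z \in T_k$ and write $\theta,\xi$ for $\theta(z),\xi(z)$. For every
$w \in \bR^n$,
\[
    N(\theta + w) \le \tfrac12 + Q(\theta + w) \le 1 + \xi\cdot w + \tfrac{M^2}{2}|w|^2 \,.
\]
Since $u$ is a potential, for every $v \in \bR^n$ we have
\[
    u(z + \theta/k) - N(\theta/k - v) \le u(z+v) \le u(z - \theta/k) + N(\theta/k + v) \,.
\]
Taking $w = \pm kv$ and $C := kM^2/2$, we obtain
\begin{equation}\label{eq:taylor}
    |u(z+v) - u(z) - \xi(z)\cdot v| \le C|v|^2 \qquad \text{for all } z \in T_k,\ v \in \bR^n \,.
\end{equation}
If $z,z' \in T_k$ are at distance $r$, then the two affine approximations of $u$ given by
\eqref{eq:taylor} differ by at most $5Cr^2$ on the ball of radius $r$ about $z$. Hence
$|\xi(z) - \xi(z')| \le 5Cr$. By Fact~\ref{fact:whitney}, there is a function $U_k$ with Lipschitz
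gradient such that $\grad U_k = \xi$ on $T_k$. Then
\[
    \vartheta_k := (\grad U_k)^+ - M^{-2}(\grad U_k)^-
\]
is a Lipschitz vector field on $\bR^n$ that equals $\theta$ on $T_k$.

Almost everywhere, the Hessian $S$ of $U_k$ exists and is symmetric, and the derivative of $\vartheta_k$
equals $BS$ for a diagonal matrix $B$ with diagonal entries in $\{1,M^{-2}\}$. (On the set
$\{\partial_i U_k = 0\}$, the $i$-th rows of $S$ and of the derivative of $\vartheta_k$ both vanish
almost everywhere.) The matrix $BS$ is similar to $B^{1/2}SB^{1/2}$, so its eigenvalues are real.

\medskip\noindent\textbf{Step 3: the Jacobian is log-concave.} For rationals $a < 0 < b$ and $k \ge 1$,
let
\[
    E(a,b,k) := \big\{z \in T : [a,b] \subset I_z \text{ and } z + [a,b]\,\theta(z) \subset T_k\big\} \,.
\]
This subset of $T_k$ is compact, by Step 1 and the continuity of $\theta$ on $T_k$. If
$[a,b] \subset I_z$, then $z \in E(a,b,k)$ for all large $k$. In particular, $\theta(z)$ and the
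endpoints of $I_z$ are Borel functions of $z \in T$.

Call $z \in T$ \emph{regular} if, whenever $z \in E(a,b,k)$, it is a density point of that set and
$\vartheta_k$ has a derivative at $z$ with real eigenvalues. Almost every point of $T$ is regular. At a
regular point this derivative, which we denote by $A(z)$, does not depend on $(a,b,k)$, since any two of
the fields in question agree on a set of density one at $z$. Also $A(z)\theta(z) = 0$, because
$\vartheta_k$ is constant on $z + [a,b]\,\theta(z)$.

Let $z$ be regular and $t \in I_z$. Choose $E = E(a,b,k)$ with $z \in E$ and $t \in [a,b]$. On $E$, the
map $x \mapsto x + t\vartheta_k(x)$ has the Lipschitz left inverse $y \mapsto y - t\vartheta_k(y)$. So
there is $c > 0$ such that
\[
    \big|z' - z + t(\vartheta_k(z') - \vartheta_k(z))\big| \ge c\,|z' - z| \qquad \text{for all } z' \in E \,.
\]
As $z$ is a density point, every unit vector is a limit of $(z'-z)/|z'-z|$ with $z' \to z$ in $E$.
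Therefore $\Id + tA(z)$ is invertible. If $\lambda_1,\dots,\lambda_n \in \bR$ are the eigenvalues of
$A(z)$, it follows that no factor of
\[
    j_z(t) := \det(\Id + tA(z)) = \prod_{i=1}^n (1 + t\lambda_i)
\]
vanishes on $I_z$. Each factor equals $1$ at $t = 0$, so all are positive on $I_z$. Thus $j_z$ is
positive and log-concave on $I_z$.

\medskip\noindent\textbf{Step 4: change of variables.} By Fubini's theorem, for each $i$ we can choose a
countable dense set of values $r$ such that almost every point of $T \cap \{x_i = r\}$, with respect to
$(n-1)$-dimensional measure, is regular. List all these hyperplanes as $H_1,H_2,\dots$, with unit normals
$\omega_1,\omega_2,\dots$. Every ray crosses one of them transversally. For $z \in T$, let $\beta(z)$ be
the point where the ray of $z$ crosses the first such hyperplane in the list. For $z \notin T$, let
$\beta(z) := z$. This map is Borel. Let $Y := \{y \in T : \beta(y) = y\}$, and let $Y_\ell \subset H_\ell$
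be the part of $Y$ for which the chosen hyperplane is $H_\ell$.

The map $(y,t) \mapsto y + t\theta(y)$ is a bijection from $\{(y,t) : y \in Y,\ t \in I_y\}$ onto $T$. Its
domain is the union of the countably many Borel sets $(Y_\ell \cap E(a,b,k)) \times [a,b]$. On each of
them it agrees with the locally Lipschitz map $(y,t) \mapsto y + t\vartheta_k(y)$ defined on
$H_\ell \times \bR$. For regular $y$, the differential of the latter is
\[
    (v,s) \mapsto (\Id + tA(y))v + s\theta(y) = (\Id + tA(y))(v + s\theta(y)) \,,
\]
so its Jacobian is $j_y(t)\,|\theta(y)\cdot\omega_\ell|$. Let $m$ be the measure on $Y$ that equals
$|\theta\cdot\omega_\ell|$ times $(n-1)$-dimensional measure on each $Y_\ell$. The area formula gives, for
every Borel $w \ge 0$,
\begin{equation}\label{eq:area}
    \int_T w(x) \dd x = \int_Y \int_{I_y} w(y + t\theta(y))\, j_y(t) \dd t \dd m(y) \,.
\end{equation}
Let $\rho$ be the density of $\mu$. By \eqref{eq:area}, the conditional law of $X$ given
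$\beta(X) = y \in Y$ is the law of $y + t\theta(y)$, where $t$ has density proportional to
$\rho(y + t\theta(y))\,j_y(t)$ on $I_y$. In terms of Euclidean arc length, the first factor is
$\kappa$-log-concave and the second is log-concave. So this law is a $\kappa$-needle. Given
$\beta(X) = y \notin T$, the conditional law is the point mass at $y$. This proves item 1.

\medskip\noindent\textbf{Step 5: endpoints.} Suppose $(x,y)$ is tight and $x \notin T$. Then
$x = z - t\theta(z)$ for some rational $t > 0$ and some $z \in T$ with $\inf I_z = -t$. For fixed $t$, the
Borel set $\{z \in T : \inf I_z = -t\}$ meets each ray at most once, so it is null by \eqref{eq:area}. Its
image under $z \mapsto z - t\theta(z)$ is also null, since this map is Lipschitz on each $T_k$. Thus the
possible points $x$ form a null set. The same argument with $\sup I_z$ handles $y \notin T$. Let $E_0$ be
the union of these two null sets. A tight pair outside $E_0$ lies in $T$, and hence on one ray. This proves
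item 2.
\end{proof}

\subsubsection{Making the needles increasing}

The constants in the last proof depend on $M$, but its conclusion does not. This lets us send $M$ to
infinity, and the next estimate is the key step.

\begin{proposition}\label{prop:approx}
Let $\phi$ be a certificate for a $\kappa$-log-concave measure $\mu$, and let
$C_0 := -\int \phi(x) \sum_i x_i \dd\mu(x)$. For every $M \ge 1$ there is a random $\kappa$-needle $\nu_M$
with mean $\mu$ such that every bounded monotone $g$ with $\Lip_2(g) \le 1$ satisfies
\[
    \Ex{\nu_M(\phi g)^+} \le C_0/M \,.
\]
\end{proposition}

\begin{proof}
The measures $\phi^+\mu$ and $\phi^-\mu$ have equal mass and finite first moments. Let $\Gamma$ and $u$ be
the coupling and potential given by Fact~\ref{fact:duality}. Increasing one coordinate of $x$ by $t > 0$ is
a move of $N$-length $t$, so it increases $u$ by at most $t$. Hence the Lipschitz function
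$\sum_i x_i - u(x)$ is monotone. Since $\phi$ is a certificate, it follows that
\begin{equation}\label{eq:cost}
    \int N(y-x) \dd\Gamma = \int \big(u(y) - u(x)\big) \dd\Gamma = -\int \phi u \dd\mu \le C_0 \,.
\end{equation}

Apply Lemma~\ref{lemma:rays} to $u$. Write $\nu^y$ for the conditional law of $X$ given $\beta(X) = y$, and
let $\nu_M := \nu^{\beta(X)}$. This is a random $\kappa$-needle with mean $\mu$. Both marginals of $\Gamma$
are absolutely continuous, and $\Gamma$-almost every pair is tight or has $x = y$. So
$\beta(x) = \beta(y)$ for $\Gamma$-almost every $(x,y)$. With $S := \{y : \nu^y(\phi g) > 0\}$, we get
\[
    \Ex{\nu_M(\phi g)^+} = \int_{\beta^{-1}(S)} \phi g \dd\mu
    = \int \mathbf 1_S(\beta(x))\,\big(g(x) - g(y)\big) \dd\Gamma(x,y) \,.
\]
Since $x \preceq y + (y-x)^-$, the assumptions on $g$ give $g(x) - g(y) \le |(y-x)^-| \le N(y-x)/M$. The
claim now follows from \eqref{eq:cost}.
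\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localization}]
Apply Lemma~\ref{lemma:compact} to the needles $\nu_1,\nu_2,\dots$ of Proposition~\ref{prop:approx}. We
obtain a random $\kappa$-needle $\nu$ with mean $\mu$ such that $\Ex{\nu(\phi g)^+} = 0$ for each bounded
monotone $g$ with $\Lip_2(g) \le 1$. Use this for the countable family consisting of the constants $\pm1$
and the coordinates $x_i$ clipped to intervals with rational endpoints. Rescaling the clipped coordinates
and taking limits, we find that almost surely
\begin{equation}\label{eq:halfspaces}
    \nu(\phi) = 0 \qquad\text{and}\qquad \int_{\{x_i > r\}} \phi \dd\nu \le 0
    \quad\text{for all } i \text{ and all } r \in \bR \,.
\end{equation}

Fix a needle satisfying \eqref{eq:halfspaces}. If it is a point mass, then $\nu(|\phi|) = 0$. Otherwise,
parametrize its line as $x + te$, choosing the sign of $e$ so that some coordinate of $e$ is positive. Let
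$J$ be the function of Lemma~\ref{lemma:blocks} for $t \mapsto \phi(x+te)$. Applying \eqref{eq:halfspaces}
to that coordinate gives $J \ge 0$. There are two cases.
\begin{itemize}
\item If $e \succeq 0$, then $\nu$ is increasing. Monotone functions are non-decreasing in $t$, so $\phi$
is a certificate for $\nu$ by Lemma~\ref{lemma:blocks}.
\item If $e$ has a negative coordinate, then \eqref{eq:halfspaces} for that coordinate gives $J \le 0$.
Hence $J \equiv 0$ and $\nu(|\phi|) = 0$.
\end{itemize}
Finally, whenever $\nu(|\phi|) = 0$, replace $\nu$ by the point mass at a random point drawn from $\nu$. This
does not change the mean. The new needle is increasing, and almost surely $\phi$ vanishes on it and so is a
certificate for it.
\end{proof}

\subsubsection{Proofs of the inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Suppose first that $f$ is bounded, and extend it to a bounded Lipschitz function on $\bR^n$. Let
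$g := \Pi f$ and $\phi := f - g$. By Fact~\ref{fact:projection}, $\phi$ is a certificate for $\mu$. Let $\nu$
be the random needle given by Theorem~\ref{thm:localization}. Almost surely $\nu(\phi g) \le 0$, while
$\Ex{\nu(\phi g)} = \mu(\phi g) = 0$. Therefore $\nu(\phi g) = 0$ almost surely. Since $\nu$ has mean $\mu$,
it is also almost surely concentrated on the points of $\Omega$ where $f$ is differentiable. We claim that
every such needle satisfies
\begin{equation}\label{eq:on-needle}
    \int \Psi(f-g) \dd\nu \le \int \Lambda\big(\|\grad^- f\|_2\big) \dd\nu \,.
\end{equation}
If $\nu$ is a point mass, then $\phi$ vanishes there and the left-hand side is zero. Otherwise, parametrize
the line of $\nu$ as $x + te$ with $e \succeq 0$ and $|e| = 1$. The restriction of $g$ is non-decreasing in
$t$. The restriction of $\phi$ is a certificate on $\bR$, because $t$ is an increasing function of any
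coordinate in which $e$ is positive. So Proposition~\ref{prop:1d} applies. It yields \eqref{eq:on-needle},
since
\[
    (e\cdot\grad f)^- \le e\cdot(\grad f)^- \le \|\grad^- f\|_2
\]
and $\Lambda$ is non-decreasing. Taking the expectation of \eqref{eq:on-needle} proves the theorem for
bounded $f$.

In general, let $f_k$ be $f$ clipped to $[-k,k]$. Then $\|\grad^- f_k\|_2 \le \|\grad^- f\|_2$ almost
everywhere, and $f_k - \Pi f_k \to f - \Pi f$ in $L^2(\mu)$. The result follows from Fatou's lemma along an
almost everywhere convergent subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The function $\Lambda(s) := \Ex{\Psi(\frac\pi2 sZ)}$ is even and convex, hence non-decreasing on
$[0,\infty)$. Write a $1$-log-concave measure on $\bR$ as the law of $S(G)$, as in Fact~\ref{fact:line}(2).
For Lipschitz $h$ we have $|(h\circ S)'(G)| \le |h'(S(G))|$ almost surely. Applying Fact~\ref{fact:line}(1)
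to $h \circ S$ shows that both $(\Psi,\Lambda)$ and $(s^2,s^2)$ are $(1,\infty)$-valid. Item 1 now follows
from Theorem~\ref{thm:transfer}, where for $\Psi(s) = |s|$ we use $\frac\pi2\bE|Z| = \sqrt{\pi/2}$. Item 2
follows from Theorem~\ref{thm:transfer} and Fact~\ref{fact:line}(3). Optimality is checked below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi : \bR^n \to (0,1)^n$ apply the standard normal distribution function to each coordinate. It is an
order isomorphism that carries the Gaussian measure to the uniform measure. Hence the Gaussian isotonic
regression of $F := f\circ\Phi$ is $(\Pi f)\circ\Phi$. The normal density is positive and at most
$1/\sqrt{2\pi}$, so almost everywhere
\[
    \|\grad^- F(x)\|_2 \le \frac{1}{\sqrt{2\pi}}\,\|(\grad^- f)(\Phi(x))\|_2 \,.
\]
Corollary~\ref{cor:examples}(1) for $F$, with $\Psi(s) = |s|^p$, gives
\[
    \|f - \Pi f\|_{L^p} \le \sqrt{\pi/8}\;\|Z\|_{L^p}\;\Ex{\|\grad^- f\|_2^p}^{1/p} \,.
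\]
For $p = 1$ the constant is $\sqrt{\pi/8}\cdot\sqrt{2/\pi} = \frac12$. For every $p \ge 1$ it is at most
$\sqrt p$, since $\|Z\|_{L^p} \le \sqrt p$. Optimality is checked next.
\end{proof}

\paragraph*{Tightness of the inequalities.}
Let $f : [0,1]^n \to \bR$ equal $1$ for $x_1 \le \frac12 - \delta$, equal $0$ for $x_1 \ge \frac12 + \delta$,
and be linear in $x_1$ in between. Then $\Ex{\|\grad^- f\|_q} = 1$ for every $q$. Pair each point having
$x_1 \le \frac12 - \delta$ with its translate by $\frac12 + \delta$ in the first coordinate. A monotone
function has total error at least $1$ on each pair, so $d^\mono_1(f) \ge \frac12 - \delta$. Thus $\frac12$ is
optimal. Under the Gaussian measure, take the same ramp across $|x_1| \le \delta$ and pair $x_1$ with $-x_1$.
As $\delta \to 0$ we get $d_1^\mono(f) \to \frac12$ and $\Ex{\|\grad^- f\|_2} \to 1/\sqrt{2\pi}$, so
$\sqrt{\pi/2}$ is optimal.

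For the other claims, consider a product measure and a function $f$ such that $-f$ is monotone and has the
same law as $f$. Then $s := |f|^{p-1}\operatorname{sgn} f$ has mean zero and $-s$ is monotone. Harris's
inequality \cite{Har60}, that monotone functions of independent variables are nonnegatively correlated, gives
$\Ex{sg} \le 0$ for all monotone $g \in L^p$. Therefore
\[
    \|f\|_{L^p}^p \le \Ex{s\,(f-g)} \le \|f\|_{L^p}^{p-1}\,\|f-g\|_{L^p} \,,
\]
and so $d^\mono_p(f) = \|f\|_{L^p}$. On the cube, take $f(x) = -n^{-1/2}\sum_i (x_i - \frac12)$. The central
limit theorem gives $\liminf_n d^\mono_p(f) \ge \|Z\|_{L^p}/\sqrt{12} \gtrsim \sqrt p$, while
$\|\grad^- f\|_q = n^{1/q - 1/2}$. This proves the last sentence of Theorem~\ref{thm:main}. For the $L^2$
constants in Corollary~\ref{cor:examples}, take $f(x) = -x_1$ under the Gaussian measure, and
$f(x) = \cos(\pi x_1/a)$ on the box $(0,a)\times(0,\delta)^{n-1}$ with $a \to D$ and $\delta \to 0$.

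\section{Application to monotonicity testing}\label{sec:tester}

Like the tester of \cite{Fer24}, ours queries a derivative along a random sparse vector in $\{0,1\}^n$. We
change the distribution of the sparsity, giving geometrically small weight to scales below $\epsilon$. By
rescaling, assume that $L = 1$ and $\epsilon \le \frac12$. For $j \ge 1$, let
\[
    w_j := \min\{1, 2^{-j}/\epsilon\} \,, \qquad W := \sum_{j \ge 1} w_j \le \log_2(1/\epsilon) + 2 \,.
\]
The tester runs the following trial $\lceil 64\,W\sqrt n/\epsilon\rceil$ times independently, and accepts if
no trial rejects.
\begin{enumerate}
\item Draw $x \in [0,1]^n$ uniformly, and draw $j \ge 1$ with probability $w_j/W$.
\item Draw $v \in \{0,1\}^n$ with independent coordinates of mean $p_j := 2^{-j}/(2\sqrt n)$.
\item Reject if $v\cdot\grad f(x) < 0$.
\end{enumerate}
The tester is nonadaptive and never rejects a monotone function. Since $1 - e^{-2} > 2/3$,
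Theorem~\ref{thm:tester} follows from the next lemma.

\begin{lemma}
If $\Lip_2(f) \le 1$ and $d^\mono_1(f) > \epsilon$, then each trial rejects with probability at least
$\epsilon/(32\,W\sqrt n)$.
\end{lemma}

\begin{proof}
Fix $j$ and a point $x$ of differentiability. Let $a := \grad f(x)$, so that $|a| \le 1$ and
$\|a\|_1 \le \sqrt n$. Let $K_j$ be the number of coordinates with $a_i^- \ge 2^{-j}$. Then
$p_jK_j \le \frac12$, so $v$ selects one of these coordinates with probability at least $p_jK_j/2$. Also
$\Ex{v\cdot a^+} \le 2^{-j}/2$, so $v\cdot a^+ < 2^{-j}$ with probability at least $\frac12$. These two events
depend on disjoint sets of coordinates, and together they imply $v\cdot a < 0$. Averaging over $j$, the
probability of rejection given $x$ is at least
\[
    \frac{1}{8W\sqrt n}\sum_{j \ge 1} w_j 2^{-j}K_j \,.
\]
For each $i$ with $a_i^- > 0$, choose $j \ge 1$ with $a_i^-/2 \le 2^{-j} \le a_i^-$. Coordinate $i$ is counted
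in $K_j$, and $w_j2^{-j} \ge \frac14\min\{a_i^-, (a_i^-)^2/\epsilon\}$. Hence
\[
    \sum_{j \ge 1} w_j2^{-j}K_j \ge \frac14\sum_{i=1}^n \frac{(a_i^-)^2}{\max\{\epsilon,|a^-|\}}
    \ge \frac{|a^-| - \epsilon}{4} \,.
\]
By Theorem~\ref{thm:main}, the expectation of $|a^-| = \|\grad^- f(x)\|_2$ over $x$ exceeds $2\epsilon$. The
lemma follows.
\end{proof}

\section{Overview of prior works}\label{sec:prior}

\paragraph*{Directed isoperimetry.} Besides the works cited in the introduction, directed Talagrand
inequalities have been proved for Boolean functions on hypergrids \cite{BCS23,BKKM23}, and for real-valued
functions on $\{0,1\}^n$ under Hamming distance \cite{BKR24}. A directed $L^2$-Poincar\'e inequality on
$\{0,1\}^n$ appears in \cite{FF25}. Optimal transport that moves mass only upward was already used in
\cite{Fer24}, with a quadratic cost, to combine one-dimensional estimates along the coordinate axes.

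\paragraph*{Localization.} The reduction of inequalities to log-concave measures on segments goes back to
\cite{PW60} and was developed in \cite{GM87,LS93,KLS95}. Klartag \cite{Kla17} obtained such decompositions from
$L^1$ optimal transport. The Lipschitz estimate for ray directions, the use of Whitney's theorem and the change
of variables in Lemma~\ref{lemma:rays} are taken from that work and from \cite{CFM02}. Needle decompositions have
since been constructed for metric measure spaces \cite{CM17}, for non-reversible Finsler manifolds \cite{Oht18},
along timelike geodesics in Lorentzian spaces \cite{CM24}, and for extended-real-valued Lagrangians \cite{AM26}.

Of these, Ohta's work \cite{Oht18} is the closest to Lemma~\ref{lemma:rays}. Its isoperimetric inequality loses
the reversibility constant of the norm, which for us would be $M$. We avoid this loss by using the asymmetric norm
only to select the lines, and measuring along them in Euclidean length. The new steps here are the preservation of
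certificates (Proposition~\ref{prop:approx} and Theorem~\ref{thm:localization}), its use for isotonic regression,
and the one-dimensional comparison in Proposition~\ref{prop:1d}.

\begin{thebibliography}{CCRSW25}
\small

\bibitem[AM26]{AM26} R.~Assouline and D.~Manini. $L^1$ localization for extended-real-valued Lagrangians and the
electromagnetic Monge problem. arXiv:2611.37769, 2026.

\bibitem[BBBB72]{BBBB72} R.~Barlow, D.~Bartholomew, J.~Bremner and H.~Brunk. \emph{Statistical Inference under
Order Restrictions}. Wiley, 1972.

\bibitem[BCS23]{BCS23} H.~Black, D.~Chakrabarty and C.~Seshadhri. Directed isoperimetric theorems for Boolean
functions on the hypergrid and an $\widetilde O(n\sqrt d)$ monotonicity tester. \emph{STOC}, 2023.

\bibitem[BH97]{BH97} S.~Bobkov and C.~Houdr\'e. Isoperimetric constants for product probability measures.
\emph{Ann. Probab.} 25, 1997.

\bibitem[BKKM23]{BKKM23} M.~Braverman, S.~Khot, G.~Kindler and D.~Minzer. Improved monotonicity testers via
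hypercube embeddings. \emph{ITCS}, 2023.

\bibitem[BKR24]{BKR24} H.~Black, I.~Kalemaj and S.~Raskhodnikova. Isoperimetric inequalities for real-valued
functions with applications to monotonicity testing. \emph{Random Structures Algorithms}, 2024.

\bibitem[Bor75]{Bor75} C.~Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6, 1975.

\bibitem[BRY14]{BRY14} P.~Berman, S.~Raskhodnikova and G.~Yaroslavtsev. $L_p$-testing. \emph{STOC}, 2014.

\bibitem[Caf00]{Caf00} L.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related
inequalities. \emph{Comm. Math. Phys.} 214, 2000.

\bibitem[CCRSW25]{CCRSW25} D.~Chakrabarty, X.~Chen, S.~Ristic, C.~Seshadhri and E.~Waingarten. Monotonicity testing
of high-dimensional distributions with subcube conditioning. arXiv:2502.16355, 2025.

\bibitem[CFM02]{CFM02} L.~Caffarelli, M.~Feldman and R.~McCann. Constructing optimal maps for Monge's transport
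problem as a limit of strictly convex costs. \emph{J. Amer. Math. Soc.} 15, 2002.

\bibitem[CM17]{CM17} F.~Cavalletti and A.~Mondino. Sharp and rigid isoperimetric inequalities in metric-measure
spaces with lower Ricci curvature bounds. \emph{Invent. Math.} 208, 2017.

\bibitem[CM24]{CM24} F.~Cavalletti and A.~Mondino. Optimal transport in Lorentzian synthetic spaces, synthetic
timelike Ricci curvature lower bounds and applications. \emph{Camb. J. Math.} 12, 2024.

\bibitem[CS16]{CS16} D.~Chakrabarty and C.~Seshadhri. An $o(n)$ monotonicity tester for Boolean functions over the
hypercube. \emph{SIAM J. Comput.} 45, 2016.

\bibitem[Fer23]{Fer23} R.~Ferreira Pinto Jr. Directed Poincar\'e inequalities and $L^1$ monotonicity testing of
Lipschitz functions. \emph{RANDOM}, 2023. arXiv:2307.02193.

\bibitem[Fer24]{Fer24} R.~Ferreira Pinto Jr. Directed isoperimetry and monotonicity testing: a dynamical approach.
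\emph{FOCS}, 2024. arXiv:2404.17882.

\bibitem[FF25]{FF25} Y.~Fei and R.~Ferreira Pinto Jr. On the spectral expansion of monotone subsets of the hypercube.
\emph{RANDOM}, 2025. arXiv:2505.02685.

\bibitem[FNT12]{FNT12} V.~Ferone, C.~Nitsch and C.~Trombetti. A remark on optimal weighted Poincar\'e inequalities
for convex domains. \emph{Rend. Lincei Mat. Appl.} 23, 2012.

\bibitem[GGLRS00]{GGLRS00} O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron and A.~Samorodnitsky. Testing monotonicity.
\emph{Combinatorica} 20, 2000.

\bibitem[GM87]{GM87} M.~Gromov and V.~Milman. Generalization of the spherical isoperimetric inequality to uniformly
convex Banach spaces. \emph{Compositio Math.} 62, 1987.

\bibitem[Har60]{Har60} T.~Harris. A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} 56, 1960.

\bibitem[Kla17]{Kla17} B.~Klartag. Needle decompositions in Riemannian geometry. \emph{Mem. Amer. Math. Soc.} 249,
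2017.

\bibitem[KLS95]{KLS95} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems for convex bodies and a
localization lemma. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem[KMS18]{KMS18} S.~Khot, D.~Minzer and M.~Safra. On monotonicity testing and Boolean isoperimetric-type
theorems. \emph{SIAM J. Comput.} 47, 2018.

\bibitem[LS93]{LS93} L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm.
\emph{Random Structures Algorithms} 4, 1993.

\bibitem[Oht18]{Oht18} S.~Ohta. Needle decompositions and isoperimetric inequalities in Finsler geometry.
\emph{J. Math. Soc. Japan} 70, 2018. arXiv:1506.05876.

\bibitem[Pis86]{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and
Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem[PRW22]{PRW22} R.~Pallavoor, S.~Raskhodnikova and E.~Waingarten. Approximating the distance to monotonicity
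of Boolean functions. \emph{Random Structures Algorithms} 60, 2022.

\bibitem[PW60]{PW60} L.~Payne and H.~Weinberger. An optimal Poincar\'e inequality for convex domains.
\emph{Arch. Rational Mech. Anal.} 5, 1960.

\bibitem[Ste70]{Ste70} E.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton
University Press, 1970.

\bibitem[Tal93]{Tal93} M.~Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and
Margulis' graph connectivity theorem. \emph{Geom. Funct. Anal.} 3, 1993.

\bibitem[Vil09]{Vil09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
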